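\documentclass[12pt]{article}
\usepackage[margin=25mm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\im}{im}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\lead}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\defin}{\medskip\noindent{\bf Definition. }}
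\newcommand{\remark}{\medskip\noindent{\bf Remark. }}
\newcommand{\example}{\medskip\noindent{\bf Example. }}

\begin{document}

\title{Strong embedded desingularizations over $\ZZ$\\ of Schubert varieties in double Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be the closure of an orbit of a Borel subgroup $B\subset\GL_n$ in $X=\Gr(k,n)\times\Gr(l,n)$. We construct a $B$-equivariant embedded desingularization of $Y$ which modifies $X$ only along the singular locus of $Y$ and has a simple normal crossing exceptional divisor. The modified scheme is smooth over $\ZZ$, and one morphism serves all characteristics. The same holds for Dynkin quivers and for all multiple flag varieties of finite type of $\GL_n$. For double Grassmannians and Dynkin quivers we also give a second embedded desingularization, by explicit blow-ups with smooth centres.
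\end{abstract}

\section{Introduction}

Let $X=\Gr(k,n)\times\Gr(l,n)$, and let $B\subset\GL_n$ be the group of upper-triangular matrices. It has finitely many orbits in $X$, and this paper concerns the singularities of their closures.

Smirnov \cite{Sm} desingularized these closures by varieties of Bott--Samelson type. Achinger and Perrin \cite{AP} extended the construction to products of two cominuscule flag varieties of a simply laced group, and proved that the orbit closures are normal and Cohen--Macaulay. For orbit closures of Dynkin quivers there are the desingularizations of Reineke \cite{Re}.

These constructions give much less than Hironaka's theorem gives in characteristic zero (see \cite{Ko}). They do not modify the ambient variety, and they usually alter smooth points: already the Bott--Samelson variety of the projective plane is its blow-up at a point. Da Silva \cite{DS} showed that even generalized Bott--Samelson maps cannot always avoid this. Knutson's orbifold resolutions of Richardson varieties \cite{Kn} also alter smooth points.

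Our main result, Theorem~\ref{main}, is a \emph{strong embedded} desingularization of each orbit closure $Y\subset X$. It is a projective $B$-equivariant morphism $\widetilde X\to X$ from a smooth variety, and it is an isomorphism outside $\Sing Y$. The preimage of $\Sing Y$ is a simple normal crossing divisor, and the strict transform of $Y$ is smooth and transversal to it. Moreover, all these objects are smooth over $\ZZ$ and have the stated properties in every fibre. The theorem also covers Dynkin quivers and the whole list of Magyar, Weyman and Zelevinsky \cite{MWZ}. Over a field of characteristic $\ne2$, it covers symmetric subgroups acting on flag varieties, and products of two cominuscule flag varieties in all types.

Perry and Schreieder \cite{PS} have recently sketched a proof of resolution in characteristic large relative to the dimension, and they report an anonymous formalized proof in every positive characteristic. We use neither. Resolution over fields does not imply our theorem, since a scheme over $\ZZ$ need not have any desingularization that is smooth over $\ZZ$.

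Our morphism is built from weighted and toroidal blow-ups. Theorem~\ref{centres} gives another embedded desingularization, by ordinary blow-ups with centres smooth over $\ZZ$, but these centres may meet the smooth locus of $Y$. We do not know whether one construction can have both advantages, and we do not claim to principalize the ideal of $Y$.

Several ideas are borrowed. Contracting slices go back to Kazhdan and Lusztig; see \cite{Lu} for quivers and \cite{MS} for symmetric spaces. Blowing up the strata of a conical stratification one at a time is due to MacPherson and Procesi \cite{MP}. Our cones are weighted, so we use weighted blow-ups \cite{ATW}, in the form of W{\l}odarczyk's cobordant blow-ups; he applies these to certain weighted homogeneous singularities in any characteristic \cite{Wl}. The resulting quotient singularities are removed by the torification method of \cite{AdJ,AKMW}. The main point is that each orbit carries an invariant weighted filtration, and that blowing it up creates no new types of singularities on the other orbit closures.

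\section{Slices to the orbits}

\subsection{Notation}

The base ring $\Lambda$ is either $\ZZ$ or an algebraically closed field. Smoothness, dimensions and differentials of schemes are relative to $\Lambda$. We write $\KK$ for an arbitrary algebraically closed field over $\Lambda$. Let $G$ be a smooth affine group scheme acting on a smooth quasi-projective scheme $\cX$, both with geometrically connected fibres.

A closed subscheme $Y$ is \emph{transversal} to Cartier divisors $D_1,\dots,D_r$ if it is smooth and, at each of its points, the equations of the $D_i$ through that point have independent differentials on $Y$. Then $Y\setminus\bigcup D_i$ is dense in every fibre of $Y$ over $\Lambda$. A reduced divisor is an \emph{snc divisor} if the ambient scheme is transversal to its components.

If $\Gm$ acts on a scheme, a function $f$ has degree $d$ when $f(z\cdot y)=z^df(y)$. For an affine space $N$ with a linear action of nonnegative weights, $F_N^d$ denotes the ideal spanned by the homogeneous polynomials of degree $\ge d$. We use the same symbol for its pull-back to $G\times N$.

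\subsection{Contracting slices}

\defin A \emph{contracting slice} at $x\in\cX(\Lambda)$ consists of a cocharacter $\lambda\colon\Gm\to G$, an affine space $N$ with a linear $\Gm$-action of positive weights, and a $\lambda$-equivariant morphism $\iota\colon N\to\cX$ with $\iota(0)=x$, such that:
\begin{itemize}
\item[(S1)] the morphism $\varphi\colon G\times N\to\cX$, $(g,v)\mapsto g\iota(v)$, is smooth;
\item[(S2)] over every $\KK$ we have $\iota^{-1}(Gx)=\{0\}$;
\item[(S3)] over every $\KK$, the limit $\lim_{z\to\infty}\lambda(z)g\lambda(z)^{-1}$ exists for all $g\in G_x$.
\end{itemize}
We call $\cX$ \emph{contracting} if there are finitely many points of $\cX(\Lambda)$ with contracting slices which, for every $\KK$, form a system of representatives of the orbits in $\cX(\KK)$.

\medskip
The opposite signs required on $N$ and on $G_x$ are those of a $\Theta$-stratum \cite{HL}.

By the \emph{orbits} of a contracting scheme we mean the sets $O=\varphi(G\times0)$, with reduced structure. By (S1) and (S2), $O$ is closed in the open set $\im\varphi$, and is smooth of codimension $\dim N$. Every other orbit meeting $\im\varphi$ has larger dimension, because $N$ contracts to $0$. Hence, if the orbits are listed by increasing dimension, each initial segment has closed union.

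\begin{prop}\label{filtr}
For a contracting slice there are unique $G$-stable ideal sheaves $F^d$ on $\im\varphi$ such that $\varphi^*F^d=F_N^d$.
\end{prop}

\begin{proof}
Let $\Gamma=\{(g,v,v')\mid g\iota(v)=\iota(v')\}$. Its two projections $p_1,p_2$ to $N$ are smooth by (S1). We have $(G\times N)\times_\cX(G\times N)\cong G\times\Gamma$, so by flat descent it suffices to prove that $p_1^*F_N^d=p_2^*F_N^d$. Both ideals define subschemes flat over $\Lambda$. We may therefore work over the algebraic closure $\KK$ of its fraction field.

By (S2), the smooth fibres $p_1^{-1}(0)$ and $p_2^{-1}(0)$ both equal $G_x\times0\times0$, and both ideals are trivial outside this set. Let $\Gm$ act on $\Gamma$ by conjugating $g$ and scaling $v,v'$. The locus where the ideals agree is open and $\Gm$-stable. By (S3), it is enough to show that it contains every fixed point $(g,0,0)$.

Choose homogeneous formal coordinates at such a point, consisting of the $p_1^*x_i$, where the $x_i$ are coordinates on $N$, and of lifts $y_j$ of coordinates on $G_x$. By (S3), the ring $\KK[G_x]$ has no nonzero elements of positive degree, so $\deg y_j\le0$. Thus any monomial of degree $\ge d$ is divisible by a monomial in the $p_1^*x_i$ of degree $\ge d$. Since $p_2$ is equivariant, this gives $p_2^*F_N^d\subset p_1^*F_N^d$ at our point. The other inclusion follows by symmetry.
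\end{proof}

\example The slice at the $B$-fixed point of $\GL_3/B$ has coordinates $x_1,x_2,x_3$ of degrees $1,1,2$. The Schubert divisors $x_3=0$ and $x_3=x_1x_2$ are tangent, so unequal weights are needed to make both of them cones.

\subsection{Slices for quivers and multiple flags}\label{quivers}

Here $\Lambda=\ZZ$, the group $G$ is the base change group of a quiver, and $R$ is one of the following schemes:
\begin{itemize}
\item[(a)] the space of representations of a Dynkin quiver with a given dimension vector;
\item[(b)] the scheme of representations with injective maps of a star-shaped quiver oriented towards its centre, where the dimension vector is that of a product $\cX$ of flag varieties with finitely many $\GL_n$-orbits.
\end{itemize}
In case (b), $R\to\cX$ is a torsor under the base change group of the non-central vertices. The case of main interest is
\begin{equation}\label{induced}
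\cX=X\times\Fl_n=\GL_n\times^BX,
\end{equation}
where $\Fl_n$ is the variety of complete flags. Its quiver has type $D_{n+2}$.

A representation $A$ over $\KK$ is \emph{exceptional} if $\End A=\KK$ and $\Ext^1(A,A)=0$. For indecomposable $A,A'$, write $A\lead A'$ if there is a nonzero non-invertible morphism $A\to A'$, or if $\Ext^1(A',A)\ne0$.

\begin{lemma}\label{directed}
The indecomposable summands of any point of $R(\KK)$ are exceptional, and the relation $\lead$ has no cycles on them.
\end{lemma}

\begin{proof}
For Dynkin quivers this is the standard directedness of the Auslander--Reiten quiver. In particular, the rest of the proof is not needed for double Grassmannians. By the classification in \cite{MWZ}, the other cases have three flags, the first being a single subspace $V_1$, and one of the following holds:
\begin{itemize}
\item[(i)] $V_1$ has dimension or codimension $1$;
\item[(ii)] the second flag has three successive quotients, one of dimension $1$;
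\item[(iii)] the second flag has three successive quotients, and $V_1$ has dimension or codimension $2$.
\end{itemize}

Let $A$ be an indecomposable summand. By the Krull--Schmidt theorem its dimension vector is again of finite type, so the generic representation $A^g$ of that dimension has no self-extensions. The Tits form therefore takes the value $\dim\End A^g\ge1$. By Kac's theorem \cite{Kac} this value is $1$, and $A$ is the only indecomposable of its dimension. So $A\cong A^g$ is exceptional, and there are no loops.

Among all points of $R(\KK)$, take a cycle $A_1\lead\dots\lead A_m\lead A_1$ of summands with $m\ge2$ minimal. Let $A\lead A'$ be consecutive terms. We claim that there is no $f\colon A\to A'$ such that
\begin{equation}\label{common}
\text{all morphisms $A\to A'$ vanish on $\ker f$, or all have image in $\im f$.}
\end{equation}

Suppose that $f$ exists. As in \cite{HR}, the surjectivity of $\Ext^1(A',\ker f)\to\Ext^1(\im f,\ker f)$ gives a representation $L\supset A$ with $L/\ker f=A'$, inducing $f$. If $f=0$, then $\Hom(A,A')=0$, and we choose for $L$ a non-split extension.

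Let $L=L_1\oplus L_2$. By (\ref{common}), the two projections preserve $\ker f$ or preserve $A$. In the first case, since $A'$ is indecomposable, one summand lies in $\ker f$ and is thus a summand of $A$. In the second case we may assume $A\subset L_2$, and then $A'=L_1\oplus L_2/\ker f$. In both cases, if $L_1$ and $L_2$ are nonzero, then $f=0$ and the extension splits. Hence $L$ is indecomposable.

Both $L$ and $\im f$ have injective maps, and $L\oplus\im f$ has the dimension vector of $A\oplus A'$. Substituting the former for the latter gives another point of $R(\KK)$. Since $A\hookrightarrow L\twoheadrightarrow A'$ and $\Ext^1$ is right exact, $L$ can replace the two terms $A,A'$ in the cycle. This gives a shorter cycle, or a loop if $m=2$, and proves the claim.

The rank of a morphism will mean its rank at the central vertex. An injective $f$ satisfies (\ref{common}). If all morphisms $A\to A'$ have rank $\le1$, then at the central vertex they have a common kernel or map into a common line, and a generic $f$ satisfies (\ref{common}). Consequently there is a non-injective morphism $A\to A'$ of rank $\ge2$. In particular, the central space of each $A_i$ has dimension $h\ge3$.

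As $A_i$ is exceptional, its multiple flag variety has dimension $h^2-1$. If its first flag were trivial, we would have $h^2-1\le h(h-1)$. If its second flag had at most two nonzero quotients, we would have $h^2-1\le h^2/2+h(h-1)/2$. Both are impossible for $h\ge3$. Since $m\ge2$, this excludes (i) and (ii). In case (iii) it forces $m=2$, and the first flag of each $A_i$ is a line or a hyperplane. Then
$$h^2-1\le(h-1)+h^2/3+h(h-1)/2,$$
so $h=3$. Two morphisms $A_1\to A_2\to A_1$ of rank $2$ now compose to a nonzero non-invertible endomorphism, a contradiction.
\end{proof}

We use the following results of Crawley-Boevey \cite{CB}. The dimension vectors of exceptional representations do not depend on $\KK$. Each is realized by an \emph{exceptional lattice}, that is, a representation in free $\ZZ$-modules which is exceptional over every $\KK$. The groups $\Hom$ and $\Ext^1$ between exceptional lattices are free and commute with base change.

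\begin{prop}\label{contr}
The $G$-scheme $R$ is contracting. In case (b), so is the $\GL_n$-scheme $\cX$.
\end{prop}

\begin{proof}
The orbits over every $\KK$ are represented by the same direct sums $M=\bigoplus M_i$ of exceptional lattices. The differential of the orbit map at $M$ splits into blocks, with free cokernels $\Ext^1(M_j,M_i)$. In each block choose a complement $N_{ij}\cong\Ext^1(M_j,M_i)$ to the image, and put
$$N=\bigoplus N_{ij},\qquad\iota(\xi)=M+\xi.$$
By Lemma~\ref{directed} there are integers $h_i$, equal for isomorphic summands, such that $M_i\lead M_j$ implies $h_i<h_j$. Let $\lambda(z)$ act on $M_i$ by $z^{-h_i}$. Its weights are positive on $N$ and nonpositive on $\End M$. This gives $\iota(N)\subset R$ and (S3).

The map $\varphi$ is smooth along $G\times0$, and hence everywhere by contraction. So $\iota^{-1}(GM)$ is zero-dimensional over $\KK$. Being $\Gm$-stable, it equals $\{0\}$. In case (b), compose $\iota$ with $R\to\cX$ and take the central component of $\lambda$.
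\end{proof}

\subsection{Slices for other groups}\label{others}

Let $\Lambda=\KK$ have characteristic $\ne2$. Suppose that $G_x$ is smooth, and that $\lambda\colon\Gm\to G_x$ satisfies (S3) and has positive weights on the normal space to $Gx$. In a $\lambda$-stable affine neighbourhood of $x$, cut out by homogeneous equations a subvariety which is smooth at $x$ and has tangent space complementary to the orbit. The attracting cell of $x$ in it is an affine space with a linear action \cite{BB}. It is a contracting slice, by the last paragraph of the preceding proof.

\example Let $\theta$ be an involution of a connected reductive group $L$, and let $G=(L^\theta)^\circ$ act on the flag variety of $L$. There are finitely many orbits, and each Borel subgroup $B'$ contains a $\theta$-stable maximal torus \cite{Sp}. Take a cocharacter $\mu$ of this torus which is negative on the roots of $B'$, and put $\lambda=\mu+\theta\mu$, as in \cite{MS}. The stabilizer of $B'$ is open in the smooth group $(B'\cap\theta B')^\theta$, so (S3) holds. The normal space is a quotient of $\mathfrak l/(\mathfrak b'+\theta\mathfrak b')$, so its weights are positive. Thus the flag variety is contracting.

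\example Let $G$ be adjoint, and let $\cX$ be the product of two cominuscule flag varieties and the full flag variety. Consider a point $(P_1,P_2,B')$. The $P_i$ are defined by commuting cocharacters $\chi_i$ with weights $0,\pm1$ on $\mathfrak g$. Put $\chi=\chi_1+\chi_2$, and let $L\ltimes U_\chi$ be the parabolic subgroup it defines. Then $P_1\cap P_2=L_0\ltimes U_\chi$, where $L_0=(L^\theta)^\circ$ and $\theta$ is conjugation by $\chi_1(-1)$. Moving $B'$ by $U_\chi$, we may assume that it contains the image of $\chi$. In particular, there are finitely many orbits.

The stabilizer is the smooth group $(L_0\cap B')\ltimes(U_\chi\cap B')$. The weights of $\chi$ on the normal space are nonpositive, and the weight zero part is the normal space to the $L_0$-orbit of $B'\cap L$. Let $\lambda_L$ be the cocharacter given by the previous example. Then $\lambda=\lambda_L-a\chi$ has the required properties for $a\gg0$, and $\cX$ is contracting.

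\section{Blow-ups along the orbits}

\subsection{Models}

The next definition describes a scheme whose stratification near a boundary divisor looks like a product of an affine space with a given $G$-scheme.

\defin A \emph{model} of a smooth $G$-scheme $U$ is a scheme $W$ with effective Cartier divisors $D_1,\dots,D_r$ and a morphism $p\colon W^\circ=W\setminus\bigcup D_i\to U$, such that $W$ is covered by the images of \emph{charts}. A chart is a smooth morphism $a\colon\Omega\to W$ together with:
\begin{itemize}
\item equations $t_i$ of the divisors $a^*D_i$ and a morphism $b\colon\Omega\to U$, such that the map $(b,t_1,\dots,t_r)\colon\Omega\to U\times\Aff^r$ is smooth;
\item a morphism $g\colon a^{-1}(W^\circ)\to G$ such that $p\circ a=g\cdot b$ on $a^{-1}(W^\circ)$.
\end{itemize}
For a $G$-stable closed subscheme $Y\subset U$, let $Y^W$ be the schematic closure of $p^{-1}(Y)$ in $W$.

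\begin{lemma}\label{closure}
In every chart, $a^{-1}(Y^W)=b^{-1}(Y)$. If $Y$ is smooth, then $Y^W$ is a model of $Y$ and is transversal to the $D_i$.
\end{lemma}

\begin{proof}
The two subschemes agree where $t_1\cdots t_r\ne0$, since $Y$ is $G$-stable. Each is the schematic closure of this common part: the first because $a$ is flat, the second because it is flat over $Y\times\Aff^r$. The last assertion follows by restricting the charts.
\end{proof}

Let $F=(F^d)_{d\in\ZZ}$ be a decreasing multiplicative filtration of $\cO_U$ by ideals, with $F^0=\cO_U$. Following \cite{Wl}, put
$$\cB(U,F)=\Spec_U\Big(\bigoplus_{d\in\ZZ}F^dt^{-d}\Big)\setminus V\Big(\bigoplus_{d>0}F^dt^{-d}\Big).$$
This scheme has a $\Gm$-action, and its formation commutes with flat base change. Let $S=V(F^1)$. The open set $t\ne0$ is $(U\setminus S)\times\Gm$, and the divisor $t=0$ lies over $S$. If $F$ consists of the powers of an ideal, then $\cB(U,F)$ is a $\Gm$-torsor over the usual blow-up.

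\defin A $G$-stable filtration $F$ is \emph{conical} if $S$ is covered by the images of smooth maps $\varphi\colon G\times N\to U$, $(g,v)\mapsto g\iota(v)$, with $\varphi^*F^d=F_N^d$. Here $N$ is an affine space with nonnegative weights, and $\iota$ is equivariant for some cocharacter $\lambda$ of $G$.

\begin{prop}\label{step}
Let $W$ be a model of $U$, let $F$ be conical, and let $F_W^d$ be the ideal of $V(F^d)^W$. Then $\cB(W,F_W)$, with the pull-backs of the $D_i$ and the divisor $t=0$, is a model of $U\setminus S$. If $F$ consists of the powers of the ideal of $S$, the blow-up of $W$ along $S^W$ is also a model of $U\setminus S$.
\end{prop}

\begin{proof}
First let $W=U$ and $r=0$. Over $U\setminus S$ there is an obvious chart. For $N$ as in the definition, sending a homogeneous polynomial $f$ to $ft^{-\deg f}$ identifies $\cO(N)[t]$ with $\bigoplus F_N^dt^{-d}$. Hence $\cB(N,F_N)=(N\setminus N^{\Gm})\times\Aff^1$, and its map to $N$ is $(v,t)\mapsto t\cdot v$. By base change, $\varphi$ gives a smooth morphism
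$$G\times(N\setminus N^{\Gm})\times\Aff^1\to\cB(U,F).$$
Put $b(g,v,t)=g\iota(v)\in U\setminus S$. The map $(b,t)$ is smooth. For $t\ne0$ the projection to $U$ is
$$g\lambda(t)\iota(v)=\big(g\lambda(t)g^{-1}\big)\cdot b(g,v,t).$$
So this is a chart.

In general, let $\Omega$ be a chart of $W$. Lemma~\ref{closure} gives $a^*F_W=b^*F$. Thus $F_W$ is multiplicative, its Rees algebra is of finite type, and
$$\Omega\times_W\cB(W,F_W)=\Omega\times_U\cB(U,F).$$
If $\Omega_1$ is a chart of $\cB(U,F)$, with data $b_1,g_1$, then $\Omega\times_U\Omega_1$ is smooth over $\cB(W,F_W)$, and these schemes cover it. The maps
$$\Omega\times_U\Omega_1\to\Omega_1\times\Aff^r\to(U\setminus S)\times\Aff^{r+1}$$
are smooth. Away from the divisors the projection to $U$ equals $gg_1\cdot b_1$. So we again have charts. For the last assertion, compose them with the torsor map.
\end{proof}

\subsection{Removing a closed union of orbits}

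Let $\cX$ be contracting, and let $Z=O_1\cup\dots\cup O_r\ne\cX$ be a closed union of orbits, listed by increasing dimension. Put $U_i=\cX\setminus(O_1\cup\dots\cup O_i)$ and $U=U_r$. The orbit $O_{i+1}$ is closed in $U_i$. So Proposition~\ref{filtr} gives a conical filtration $F$ on $U_i$ with $V(F^1)=O_{i+1}$.

Starting from $W_0=\cX$, define $W_{i+1}=\cB(W_i,F_{W_i})$. By Proposition~\ref{step}, $W_i$ is a model of $U_i$. It has commuting actions of $G$ and $T_i=\Gm^i$. Its divisors are given by $G$-invariant functions $t_1,\dots,t_i$, whose degrees form a basis of the character group $\ZZ^i$ of $T_i$. The preimage of $U_i$ in $W_i$ is $W_i^\circ=U_i\times T_i$.

\begin{lemma}\label{quot}
The map $W_i\to\cX$ factors $G$-equivariantly as $W_i\xrightarrow{q}\cX_i\to\cX$, where $q$ is affine with $\cO_{\cX_i}=(q_*\cO_{W_i})^{T_i}$, and $\cX_i\to\cX$ is projective and an isomorphism over $U_i$. Locally on $\cX_i$, the degrees of the homogeneous units of $q_*\cO_{W_i}$ form a subgroup of finite index in $\ZZ^i$.
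\end{lemma}

\begin{proof}
Put $\cX_0=\cX$ and $\cX_{i+1}=\Proj\bigoplus_{d\ge0}(q_*F_{W_i}^d)^{T_i}$. This algebra is of finite type over $\cO_{\cX_i}$. Over a small affine open subset of $\cX_i$, the scheme $W_{i+1}$ is covered by the affine sets $ft^{-d}\ne0$, where $d>0$ and $f\in F^d_{W_i}$ is homogeneous. Replacing $f$ by a power times a unit, and $d$ by the corresponding multiple, we may assume that $f$ is $T_i$-invariant. The $T_{i+1}$-invariant functions on this set then form the ring of the chart $f\ne0$ of $\cX_{i+1}$. The old units and $ft^{-d}$ give a subgroup of finite index in $\ZZ^{i+1}$.
\end{proof}

\subsection{Removing the quotient singularities}

Write $W=W_r$ and $T=T_r$. Let $Y^\circ\subset U$ be a smooth $G$-stable closed subscheme, possibly empty.

\begin{lemma}\label{local}
For each $y\in\cX_r$ there is a polynomial ring $P=\Lambda[t_i\ (i\in I),\,x_1,\dots,x_s]$, with variables homogeneous for a grading by a finite abelian group $\Delta$, and an \'etale map from a Zariski neighbourhood of $y$ to $\Spec P_0$, such that:
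\begin{itemize}
\item[(i)] $\Delta$ is a quotient of $\ZZ^r$, and it is generated by the degrees of the $t_i$, $i\in I$;
\item[(ii)] for $\chi\in\ZZ^r$ with image $\bar\chi\in\Delta$, the module $(q_*\cO_W)_\chi$ is the pull-back of $P_{\bar\chi}$;
\item[(iii)] $U$ is given by $\prod_{i\in I}t_i\ne0$, and in it $Y^\circ$ is empty or is given by $x_1=\dots=x_c=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ be the stalk of $q_*\cO_W$ at $y$. It is $\ZZ^r$-graded, and $A_0$ is local. Choose homogeneous units $u_1,\dots,u_r$ whose degrees form a basis of the group of degrees of all homogeneous units. Let $\Delta$ be the quotient of $\ZZ^r$ by this group. The ring $\bar A=A/(u_1-1,\dots,u_r-1)$ is $\Delta$-graded and finite over $A_0$, and $A_\chi\cong\bar A_{\bar\chi}$. Every homogeneous non-unit of $\bar A$ has a power in the maximal ideal of $A_0$. So $\bar A$ is local, with the same residue field as $A_0$.

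Let $w$ be a geometric point of $W$ at the closed point of $\Spec\bar A$. All homogeneous non-units vanish at $w$, so $u=(u_1,\dots,u_r)$ maps the orbit $Tw$ isomorphically onto $\Gm^r$. Therefore $u$ is smooth at $w$. The subscheme $\bar W=\{u=1\}$ is thus smooth at $w$, with tangent space complementary to that of $Tw$.

Let $I=\{i\mid t_i(w)=0\}$. The other $t_i$ are units, which proves (i). If $w\notin(Y^\circ)^W$, then $Y^\circ$ misses a neighbourhood of $y$. Otherwise, choose homogeneous $x_1,\dots,x_c$ minimally generating the ideal of $(Y^\circ)^W$ at $w$. By homogeneity they generate it in $A$. The $t_i$, $i\in I$, and these $x_j$ vanish on $Tw$ and have independent differentials by Lemma~\ref{closure}. Hence their differentials remain independent on $\bar W$. Complete them to a basis by the differentials of further homogeneous functions $x_j$. We obtain a graded map $P\to\bar A$, \'etale at the closed point.

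Let $P_0^{sh}$ and $A_0^{sh}$ be the strict henselizations at the images of $w$. The rings $P\otimes_{P_0}P_0^{sh}$ and $\bar A\otimes_{A_0}A_0^{sh}$ are finite over them. They are local, since the homogeneous elements of nonzero degree vanish at $w$. So they are the strict henselizations of $P$ and $\bar A$, and the graded map between them is an isomorphism. Its component of degree zero shows that $\Spec A_0\to\Spec P_0$ is \'etale at $y$. The other components give (ii), and (iii) holds by construction.
\end{proof}

\begin{theorem}\label{general}
Let $\cX$ be contracting, let $Z\ne\cX$ be a closed union of orbits, and let $U=\cX\setminus Z$. There is a projective $G$-equivariant morphism $\pi\colon\widetilde\cX\to\cX$, with $\widetilde\cX$ smooth, which is an isomorphism over $U$ and for which $E=\pi^{-1}(Z)_{\rm red}$ is an snc divisor. The closure in $\widetilde\cX$ of every smooth $G$-stable closed subscheme $Y^\circ\subset U$ is smooth and transversal to $E$.
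\end{theorem}

\begin{proof}
Dividing by the Laurent monomial of degree $\chi$ in $t_1,\dots,t_r$ identifies $(q_*\cO_W)_\chi$ with a $G$-stable fractional ideal $J_\chi$ on $\cX_r$, trivial on $U$. Choose $e>0$ such that units of all degrees in $e\ZZ^r$ exist locally. Let $\cX'$ be the normalized blow-up of the product of the $J_\chi$ for $\chi\in\{0,\dots,e-1\}^r$. It does not depend on $Y^\circ$. We describe it in the charts of Lemma~\ref{local}, following \cite{AKMW}.

The scheme $\Spec P_0$ is toric. Its characters are the Laurent monomials of degree $0\in\Delta$, and its cone $\sigma$ is the positive orthant. The blow-up subdivides $\sigma$. A maximal cone of the subdivision is given by a choice of one monomial $m_\delta\in P_\delta$ for each $\delta\in\Delta$:
$$\tau=\{v\in\sigma\mid\langle m_\delta,v\rangle\le\langle m,v\rangle\text{ for all $\delta$ and all monomials }m\in P_\delta\}.$$
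Let $J$ be the set of $j$ such that $x_j$ divides no $m_\delta$, and let $e_j$ be the basis vector dual to $x_j$. For $j\in J$ we have $e_j\in\tau$, and the character $\ell_j=x_j/m_{\deg x_j}$ is nonnegative on $\tau$. The families $(\ell_j)_{j\in J}$ and $(e_j)_{j\in J}$ are dual.

Given $v\in\tau$, put $v'=v-\sum_{j\in J}\langle\ell_j,v\rangle e_j$. For any monomial $m$ we have $\langle m,v'\rangle=\langle m',v\rangle$, where $m'$ is obtained by substituting $m_{\deg x_j}$ for each $x_j$, $j\in J$. This substitution preserves degrees and fixes each $m_\delta$, so $v'\in\tau$. Hence the affine toric scheme of $\tau$ splits:
\begin{equation}\label{split}
S_\tau=S_{\tau'}\times\Aff^J,\qquad\tau'=\tau\cap\bigcap_{j\in J}\ell_j^\perp,
\end{equation}
with coordinates $\ell_j$ on $\Aff^J$.

Each $P_\delta$ contains a monomial in the $t_i$ alone. So the face of $\tau$ orthogonal to all the $t_i$ is spanned by the $e_j$, $j\in J$. In other words, $U$ corresponds in (\ref{split}) to the product of the open torus of $S_{\tau'}$ with $\Aff^J$. In this open set $Y^\circ$ is either empty or given by $\ell_1=\dots=\ell_c=0$.

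Thus $(\cX',U)$ is Zariski locally smooth over a toric scheme with its open torus. We apply toroidal desingularization (\cite[Ch.~II]{KKMS}; over $\ZZ$, \cite[\S10]{Ka} and \cite[\S5]{Ni}). It provides an ideal sheaf on $\cX'$, trivial on $U$, whose normalized blow-up is given in each such chart by a regular subdivision of the cone. Along each stratum of $\cX'\setminus U$, this ideal is the sum of the ideals of certain Cartier divisors supported on $\cX'\setminus U$. The group $G$ has connected fibres, so it preserves every component and every stratum of $\cX'\setminus U$, and hence this ideal.

Let $\widetilde\cX$ be its normalized blow-up. It is Zariski locally \'etale over $\widetilde S\times\Aff^J$, where $\widetilde S$ is a smooth toric scheme. The divisor $E$ comes from the toric boundary of $\widetilde S$. The closure of $Y^\circ$ is empty or comes from a coordinate subspace of $\Aff^J$. This proves the theorem.
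\end{proof}

\section{Embedded desingularizations of the orbit closures}

From now on $\Lambda=\ZZ$. By (\ref{induced}), the $B$-orbits in $X$ are the fibres over the standard flag of the orbits in $X\times\Fl_n$, so they are smooth subschemes of $X$.

\subsection{Blow-ups with smooth centres}

List the indecomposable representations $I_1,\dots,I_s$ of a Dynkin quiver so that $\Hom(I_j,I_i)=0=\Ext^1(I_i,I_j)$ for $i<j$. Let $O$ be the orbit with multiplicities $m_1,\dots,m_s$. Denote by $\Sigma_{c,m}$ the union of the orbits in which $I_1,\dots,I_{c-1},I_c$ have multiplicities $m_1,\dots,m_{c-1},m$. For the quiver $D_{n+2}$, the same conditions define unions of $B$-orbits in $X$.

\begin{theorem}\label{centres}
In $X$, or in the representation space of a Dynkin quiver, blow up the strict transforms of the closures of the nonempty $\Sigma_{c,m}$ with $m>m_c$. Take them by increasing $c$, and for each $c$ by decreasing $m$. Then at every stage the exceptional divisors form an snc divisor, and the next centre is smooth over $\ZZ$ and transversal to it. No centre meets $O$. The final strict transform of $\bar O$ is smooth over $\ZZ$ and transversal to the exceptional divisor.
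\end{theorem}

\begin{proof}
Closures and blow-ups commute with smooth base change, so it suffices to treat the representation space $R$. Put $\Sigma_0=R$ and $\Sigma_c=\Sigma_{c,m_c}$, so that $\Sigma_s=O$.

Take the slice of Proposition~\ref{contr} at $M=\bigoplus M_i$, where now $M_i$ is the $I_i$-isotypic part. Then $N=\bigoplus_{i<j}N_{ij}$. Let $\xi\in N(\KK)$ satisfy $\xi_{ij}=0$ for all $i<c$. We have $\iota(\xi)=M_1\oplus\dots\oplus M_{c-1}\oplus M'$, where $M'$ has an increasing filtration with quotients $M_c,M_{c+1},\dots$. So $M'$ has no summand $I_i$ with $i<c$, and the multiplicity of $I_c$ in it is $\dim\Hom(M',I_c)$. The restriction $\Hom(M',I_c)\to\Hom(M_c,I_c)$ is injective. Hence this multiplicity is at most the one in $M$, with equality exactly when $M_c\subset M'$ splits.

This happens only if all the $\xi_{cj}$ vanish. Indeed, let $j$ be minimal with $\xi_{cj}\ne0$, and let $M''$ be the subquotient of $M'$ built from $M_{c+1},\dots,M_j$. Its extension by $M_c$ inside $M'$ is the image of $\xi_{cj}$ under $\Ext^1(M_j,M_c)\to\Ext^1(M'',M_c)$. That map is injective, since the kernel of $M''\to M_j$ has no nonzero morphisms to $M_c$.

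By induction on $c$, for $M\in\Sigma_{c,m}$ we obtain
$$\iota^{-1}(\Sigma_{c-1})=\bigoplus_{i\ge c}N_{ij},\qquad\iota^{-1}(\Sigma_{c,m})=\bigoplus_{i>c}N_{ij}.$$
It follows that the $\Sigma_{c,m}$ are locally closed and smooth, that $U_{c,m}=\bigcup_{m'\le m}\Sigma_{c,m'}$ is open in $\Sigma_{c-1}$, and that $\Sigma_{c,m}$ is closed in $U_{c,m}$. The cocharacter scaling $M_c$ has weight $1$ on the $N_{cj}$ and weight $0$ on the $N_{ij}$ with $i>c$. So the powers of the ideal of $\Sigma_{c,m}$ form a conical filtration on $U_{c,m}$.

Suppose that at some stage the closure $W$ of $U_{c,m}$, with the restrictions of the exceptional divisors, is a model of $W^\circ=U_{c,m}$. This holds at the start. By Lemma~\ref{closure}, the closure of $\Sigma_{c,m}$ is smooth and transversal to these divisors. If $m>m_c$, we blow it up. The exceptional divisor remains snc, and the strict transform of $W$ is a model of $U_{c,m-1}$ by Proposition~\ref{step}. If $m=m_c$, we replace $W$ by the closure of $\Sigma_c$, which is a model of $\Sigma_c$, and pass to $c+1$. We end with a model of $O$.
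\end{proof}

\example For the quiver $A_2$ these are the successive blow-ups of the rank loci, as in the construction of complete collineations \cite{Va}.

\subsection{Independence of the characteristic}

To apply Theorem~\ref{general} to singular loci, we must know that they consist of the same orbits over all fields.

\begin{lemma}\label{fibres}
The closure $Y$ of an orbit $O$ of a contracting scheme is a union of orbits. For every $\KK$, the reduced fibre $(Y_\KK)_{\rm red}$ is the closure of $O_\KK$.
\end{lemma}

\begin{proof}
Suppose that $Y$ meets an orbit $O'$. The open set $\im\varphi$ attached to $O'$ meets $O$, and hence $O_\QQ$. Contracting the slice gives $O'_\QQ\subset Y$, so $O'\subset Y$.

Next apply Theorem~\ref{general}, taking for $Z$ the union of the orbits of dimension less than $\dim O$, and $Y^\circ=O$. The closure of $O$ in $\widetilde\cX$ maps onto $Y$. By transversality, $O$ is dense in each of its fibres.
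\end{proof}

\begin{prop}\label{smoothlocus}
Let $Y$ be an orbit closure in a scheme $R$ of Sec.~\ref{quivers}, and let $M\in Y(\ZZ)$ be a sum of exceptional lattices. If $(Y_\KK)_{\rm red}$ is smooth at $M$ for one field $\KK$, then $Y$ is smooth over $\ZZ$ along the orbit of $M$.
\end{prop}

\begin{proof}
Suppose first that $\KK$ has characteristic $p$. By Lemma~\ref{fibres}, the fibre over $p$ of the integral scheme $Y$ is irreducible and generically reduced. Its reduction is normal at $M$. Hironaka's lemma \cite[5.12.8]{EGA} says that such a fibre is reduced at $M$. So $Y$ is smooth over $\ZZ$ there. Smoothness is open, so in all cases $Y_\QQ$ is smooth at $M$.

Write $M=\bigoplus M_i$ with $M_i$ exceptional, and put $C=\iota^{-1}(Y)\subset N$. Since $\varphi^{-1}(Y)=G\times C$, the scheme $C$ is flat over $\ZZ$, and $C_\QQ$ is smooth at $0$. It suffices to show that $C$ is an affine space. We use a finite projection, as in \cite{Br}.

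The torus $H$ scaling the $M_i$ preserves $C$. By Lemma~\ref{directed}, its weights on the nonzero $N_{ij}$ are pairwise non-proportional, so each nonzero $N_{ij}$ is the fixed locus of a subtorus. Hence $(C\cap N_{ij})_\QQ$ is a cone smooth at its vertex, and thus equals the corresponding weight space of $T_0C_\QQ$. Let $L_{ij}\subset N_{ij}$ be its closure over $\ZZ$, a linear direct summand.

We claim that $C\cap N_{ij}=L_{ij}$ as sets. The space $N_{ij}$ is also the slice at $M_i\oplus M_j$. In it, $C\cap N_{ij}$ is the preimage of the closed set of representations $M'$ with $M'\oplus\bigoplus_{h\ne i,j}M_h\in Y$. By Lemma~\ref{fibres}, this set is a union of orbits over $\ZZ$, so its fibre over $\QQ$ is dense in it. By (S1) the same holds for $C\cap N_{ij}$, which proves the claim.

Choose an $H$-equivariant linear projection $N\to L=\bigoplus L_{ij}$, and let $f\colon C\to L$ be its restriction. Suppose that $f^{-1}(0)$ contains a nonzero point over some $\KK$. Borel's fixed point theorem, applied to its weighted projectivization, gives a nonzero point of $f^{-1}(0)$ with one-dimensional $H$-orbit. This point lies in a single $N_{ij}$, hence in $L_{ij}$, where $f$ is the identity. This is a contradiction.

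By the graded Nakayama lemma, $f$ is therefore finite. Over $\QQ$ it is graded and \'etale at $0$, so it is an isomorphism. Thus $\ZZ[L]\subset\ZZ[C]\subset\QQ[L]$, with the first extension integral. As $\ZZ[L]$ is normal, $C\cong L$.
\end{proof}

\subsection{The strong desingularization}

We can now prove the main result.

\begin{theorem}\label{main}
Let $O$ be a $B$-orbit in $X=\Gr(k,n)\times\Gr(l,n)$. There exist a scheme $\widetilde X$ smooth over $\ZZ$, a projective $B$-equivariant morphism $\pi\colon\widetilde X\to X$, an snc divisor $E\subset\widetilde X$ relative to $\ZZ$, and a closed subscheme $\widetilde Y\subset\widetilde X$, smooth over $\ZZ$ and transversal to $E$, such that over every algebraically closed field $\KK$:
\begin{itemize}
\item[(i)] $\pi_\KK$ is an isomorphism over $X_\KK\setminus\Sing\overline{O_\KK}$;
\item[(ii)] $E_\KK$ is the reduced preimage of $\Sing\overline{O_\KK}$;
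\item[(iii)] $\widetilde Y_\KK$ is the strict transform of $\overline{O_\KK}$.
\end{itemize}
In particular, $\widetilde Y_\KK\to\overline{O_\KK}$ is a desingularization which is an isomorphism over the whole smooth locus.

The same holds for the orbits in the representation spaces of Dynkin quivers, and for the $\GL_n$-orbits in all multiple flag varieties of finite type.
\end{theorem}

\begin{proof}
First let $O$ be an orbit in a representation space or a multiple flag variety $\cX$ as in the last sentence. The scheme $\cX$ is contracting by Proposition~\ref{contr}. Let $Y$ be the closure of $O$, and let $Z\subset Y$ be the closed set where $Y$ is not smooth over $\ZZ$. Proposition~\ref{smoothlocus} applies to flag varieties as well, because $R\to\cX$ is smooth and surjective. Together with Lemma~\ref{fibres}, it shows that $Z$ is a union of orbits and that $Z_\KK=\Sing\overline{O_\KK}$ for every $\KK$.

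Apply Theorem~\ref{general} to $Z$, and let $\widetilde Y$ be the closure of $Y^\circ=Y\setminus Z$. This gives (i) and (ii). Transversality makes $Y^\circ_\KK$ dense in $\widetilde Y_\KK$, which gives (iii).

For the double Grassmannian, take $\cX=X\times\Fl_n$. The schemes $\widetilde\cX$ and $\widetilde Y$ and the components of $E$ map $\GL_n$-equivariantly to $\Fl_n$. They are therefore simultaneously Zariski locally trivial over it, and their fibres over the standard flag have the required properties.
\end{proof}

\begin{corollary}
Over an algebraically closed field of characteristic $\ne2$, equivariant strong embedded desingularizations exist for the orbit closures of connected symmetric subgroups in full flag varieties, and for the Borel orbit closures in products of two cominuscule flag varieties of any type.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{general} with $Z=\Sing Y$ to an orbit closure $Y$ in either example of Sec.~\ref{others}. In the second example, restrict to a fibre over the full flag variety, as above.
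\end{proof}

\begin{thebibliography}{KKMS}
\small

\bibitem[AdJ]{AdJ} D.~Abramovich, A.~J.~de Jong, \emph{Smoothness, semistability, and toroidal geometry}, J. Algebraic Geom. 6 (1997).

\bibitem[AKMW]{AKMW} D.~Abramovich, K.~Karu, K.~Matsuki, J.~W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002).

\bibitem[ATW]{ATW} D.~Abramovich, M.~Temkin, J.~W{\l}odarczyk, \emph{Functorial embedded resolution via weighted blowings up}, Algebra Number Theory 18 (2024).

\bibitem[AP]{AP} P.~Achinger, N.~Perrin, \emph{Spherical multiple flags}, arXiv:1307.7236.

\bibitem[BB]{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[Br]{Br} M.~Brion, \emph{Rational smoothness and fixed points of torus actions}, Transform. Groups 4 (1999).

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Rigid integral representations of quivers}, CMS Conf. Proc. 18 (1996); \emph{Rigid integral representations of quivers over arbitrary commutative rings}, preprint, 2023.

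\bibitem[DS]{DS} S.~Da Silva, \emph{Strict Bott--Samelson resolutions of Schubert varieties}, arXiv:1702.03468.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES 24 (1965).

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{On the structure of instability in moduli theory}, arXiv:1411.0627.

\bibitem[HR]{HR} D.~Happel, C.~M.~Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982).

\bibitem[Kac]{Kac} V.~Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980); II, J. Algebra 78 (1982).

\bibitem[Ka]{Ka} K.~Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994).

\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[Kn]{Kn} A.~Knutson, \emph{Stable map quotients (and orbifold log resolutions) of Richardson varieties}, arXiv:2505.09905.

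\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton Univ. Press, 2007.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. 3 (1990).

\bibitem[MP]{MP} R.~MacPherson, C.~Procesi, \emph{Making conical compactifications wonderful}, Selecta Math. 4 (1998).

\bibitem[MWZ]{MWZ} P.~Magyar, J.~Weyman, A.~Zelevinsky, \emph{Multiple flag varieties of finite type}, Adv. Math. 141 (1999).

\bibitem[MS]{MS} J.~G.~M.~Mars, T.~A.~Springer, \emph{Hecke algebra representations related to spherical varieties}, Represent. Theory 2 (1998).

\bibitem[Ni]{Ni} W.~Nizio{\l}, \emph{Toric singularities: log-blow-ups and global resolutions}, J. Algebraic Geom. 15 (2006).

\bibitem[PS]{PS} A.~Perry, S.~Schreieder, \emph{Resolution of singularities in large characteristic}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

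\bibitem[Re]{Re} M.~Reineke, \emph{Quivers, desingularizations and canonical bases}, in: Studies in memory of Issai Schur, Birkh\"auser, 2003.

\bibitem[Sm]{Sm} E.~Smirnov, \emph{Desingularizations of Schubert varieties in double Grassmannians}, arXiv:math/0608554.

\bibitem[Sp]{Sp} T.~A.~Springer, \emph{Some results on algebraic groups with involutions}, Adv. Stud. Pure Math. 6 (1985).

\bibitem[Va]{Va} I.~Vainsencher, \emph{Complete collineations and blowing up determinantal ideals}, Math. Ann. 267 (1984).

\bibitem[Wl]{Wl} J.~W{\l}odarczyk, \emph{Functorial resolution by torus actions}, arXiv:2203.03090.

\end{thebibliography}

\noindent{\bf Keywords:} double Grassmannian, quiver, embedded desingularization, weighted blow-up

\end{document}
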